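\documentclass[aps,pre,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bth}{\bm\theta}
\newcommand{\bw}{\bm\omega}
\newcommand{\one}{\bm 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Synchronization under subsystem resetting at finite rate in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze networks of Kuramoto oscillators in which a subset of the nodes is reset at a finite Poisson rate $\lambda$. The available theory for general networks assumes $\lambda=\infty$ and linear dynamics. It predicts, through the grounded Laplacian, that the order parameter $r$ of the non-reset nodes satisfies $1-r\propto K^{-2}$ at large coupling $K$. We solve the linearized problem for every $\lambda$ and prove an explicit bound on its error in the nonlinear model. We then show that fast resetting and strong coupling are non-commuting limits. If the mean frequency is nonzero and the non-reset nodes have unequal numbers of reset neighbors, $1-r$ decays only as $K^{-1}$ at every finite rate. Resetting then reduces synchronization at strong coupling, and the best placement of the reset nodes can be reversed. In this regime every connected network moves as a single rotor with partial resetting. Its mean angular velocity is given by an exact series that depends on the network only through the reset fraction and never vanishes. The fixed-rate formulas take $K\to\infty$ before the long-time limit. Under a condition on the degrees, a lower bound of order $K^{-1}$ also holds at infinite time for every initial state.
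\end{abstract}

\maketitle

\section{Introduction}

Populations of interacting oscillators, from neurons to electric generators, can settle into a common rhythm despite having different natural frequencies. The Kuramoto model is the standard description of this effect \cite{Kuramoto}, and on a network its behavior depends on how the frequencies are arranged relative to the links \cite{Rodrigues,Dorfler}. At large coupling $K$, linearization expresses the order parameter through the graph Laplacian and gives a deviation from perfect synchrony of order $K^{-2}$ \cite{Skardal}. The accuracy of such approximations has been controlled rigorously for static phase-locked states \cite{Jafarpour,Bacic}.

Stochastic resetting, in turn, drives a system out of equilibrium by returning it to a reference state at random times \cite{Evans,EvansReview}. It has been applied to random walks on networks \cite{RiascosWalk}, and to linear flows, where resetting all the variables gives a resolvent formula for the mean and a Lyapunov equation for the covariance \cite{Jolakoski}. In partial resetting the state is only multiplied by a factor smaller than one \cite{TalFriedman}. With a constant drift on the half-line, this is the window-size process of congestion control \cite{Dumas,Lopker}.

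For oscillators, resetting the whole population promotes synchrony \cite{Sarkar}. Majumder, Chattopadhyay, and Gupta showed that resetting a subsystem suffices \cite{Majumder2024}. They treated infinitely many globally coupled oscillators, exactly at infinite rate and approximately at finite rate. Later work handled finite rates with a mean-field factorization and continued fractions \cite{Acharya,Majumder2026}, and extended the protocol to theta neurons \cite{Zhao}.

The closest work to ours is that of Paramero-Arias and Riascos \cite{Source}, who placed subsystem resetting on arbitrary networks. At infinite rate the reset nodes are pinned, and their central result expresses the linearized order parameter through the grounded Laplacian \cite{Pirani}. They also developed a mean-field theory in that limit. Finite rates were explored by simulation, and the linearization error was not bounded. The difficulty at finite rate is that there is no fixed point to expand around, and no renewal structure, because the non-reset nodes keep their memory.

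In this paper, we remove the assumption of infinite rate and control the nonlinearity. We obtain the linearized order parameter for all rates and all connected networks [Eq.~(\ref{series})], with the formula of Ref.~\cite{Source} as a limit. We bound its error in the nonlinear model [Eqs.~(\ref{exit}) and (\ref{error})], and the bound is small at strong coupling whenever the rate is large compared with the mean frequency. For the remaining rates, we reduce the nonlinear network to a single rotor. This gives a $K^{-1}$ law for the order parameter [Eqs.~(\ref{Gamma}) and (\ref{lower})] and an exact rotation velocity [Eq.~(\ref{Omega})]. All the results are analytical.

\section{General Theory}

\subsection{Model and notation}

Consider a connected undirected network with $N$ nodes and adjacency matrix $A_{ij}\in\{0,1\}$. The nodes are divided into a reset set $\cR$ of size $fN$ and a non-reset set $\cM$ of size $M=(1-f)N$, with $0<f<1$. Between resets,
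\begin{equation}\label{model}
\dot{\bth}=\bw+\kappa\,\bm g(\bth),\qquad
g_i(\bth)=\sum_j A_{ij}\sin(\theta_j-\theta_i),\qquad \kappa=\frac KN .
\end{equation}
At the times $t_1<t_2<\cdots$ of a Poisson process of rate $0<\lambda<\infty$, all the phases in $\cR$ are set to zero. Thus $\bth\to(\mathbf I-\bR)\bth$, where $\bR=\operatorname{diag}(\one_\cR)$ and $\one_\cR$ is the indicator vector of $\cR$. We take $\bth(0)=0$ unless stated otherwise.

The frequencies are fixed, and $\langle\cdot\rangle$ is the average over reset times. Since $\sum_ig_i=0$, the mean phase advances between resets at the rate $\bar\omega=N^{-1}\sum_i\omega_i$. We study
\begin{equation}
r=\Big|\frac1M\sum_{j\in\cM}e^{\mathrm i\theta_j}\Big|
\end{equation}
and call $1-r$ the synchronization deficit. The number of reset neighbors of $i\in\cM$ is denoted by $q_i$.

Let $\bL$ be the Laplacian of the whole network and $\ell_2>0$ its smallest nonzero eigenvalue. We use the orthogonal projectors
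\begin{equation}\label{proj}
\bP=\operatorname{diag}(\one_\cM)-\frac{\one_\cM\one_\cM^T}{M},\qquad
\bJ=\mathbf I-\frac{\one\one^T}{N},\qquad
\bP\le\bJ\le\frac{\bL}{\ell_2},
\end{equation}
where matrix inequalities refer to quadratic forms. The central result of Ref.~\cite{Source} is that, for $\lambda=\infty$ and to leading order in the phases, the deficit is
\begin{equation}\label{source}
\cD_\infty=\frac{1}{2M\kappa^2}\,\bw^T(\bL^{(g)})^{-1}\bP(\bL^{(g)})^{-1}\bw .
\end{equation}
Here $\bL^{(g)}$ is the $\cM\times\cM$ block of $\bL$, and $\bw$ and $\bP$ are restricted to $\cM$.

\subsection{Linearized dynamics at finite resetting rate}

The linearized phases obey $\dot{\bm x}=\bw-\kappa\bL\bm x$, with the same resets. The grounded Laplacian will be replaced by
\begin{equation}
\bB=\kappa\bL+\lambda\bR .
\end{equation}
This matrix is positive definite with nonpositive off-diagonal entries, so $\bB^{-1}$ has nonnegative entries. Its largest row sum $\tau=\max_i(\bB^{-1}\one)_i$ bounds its spectral radius, and hence $\bB\ge\mathbf I/\tau$.

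The difference $\bm y$ of two solutions with the same resets satisfies
\begin{equation}
\frac{d}{dt}\langle|\bm y|^2\rangle=-\langle\bm y^T(2\kappa\bL+\lambda\bR)\bm y\rangle\le-\frac{\langle|\bm y|^2\rangle}{\tau}.
\end{equation}
Solutions started in the remote past therefore converge in mean square to a stationary process, which attracts every solution. From now on $\bm x(t)$ denotes this process. Its deficit is
\begin{equation}
\cD=\frac{\tr(\bP\bS)}{2M},\qquad \bS=\langle\bm x\bm x^T\rangle .
\end{equation}

As usual for linear systems with Markovian jumps \cite{Costa}, the moment equations close. The mean obeys $d\langle\bm x\rangle/dt=\bw-\bB\langle\bm x\rangle$, so its stationary value is
\begin{equation}
\bm m=\bB^{-1}\bw .
\end{equation}
Resetting contributes $\lambda[(\mathbf I-\bR)\bS(\mathbf I-\bR)-\bS]$ to the rate of change of $\bS$. Stationarity then requires
\begin{equation}\label{lyap}
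\bB\bS+\bS\bB-\lambda\bR\bS\bR=\bw\bm m^T+\bm m\bw^T .
\end{equation}
The trace of this equation is $2\kappa\tr(\bL\bS)+\lambda\tr(\bR\bS)=2\bw\cdot\bm m$. It follows that
\begin{equation}\label{traces}
\kappa\tr(\bL\bS)\le\bw\cdot\bm m,\qquad
\tr(\bB\bS)\le2\bw\cdot\bm m,\qquad
\tr\bS\le2\tau\,\bw\cdot\bm m .
\end{equation}
In particular $\cD\le\Delta$, where
\begin{equation}
\Delta=\frac{\bw\cdot\bm m}{2M\kappa\ell_2}
\end{equation}
will serve as the scale for all errors.

To estimate $\Delta$, use $\bw\cdot\bm m=\max_{\bm y}(2\bw\cdot\bm y-\bm y^T\bB\bm y)$ and write $\bm y=c\one+\bm y'$ with $\one_\cR\cdot\bm y'=0$. Then $\bm y^T\bB\bm y\ge\lambda fNc^2+\kappa\ell_2|\bJ\bm y'|^2$. Also $\bw\cdot\bm y'=\tilde{\bw}\cdot\bJ\bm y'$, where $\tilde{\bw}=\bw-(\bar\omega/f)\one_\cR$ has zero sum. Maximizing over $c$ and $\bJ\bm y'$ gives
\begin{equation}\label{Delta}
\Delta\le\frac1{2M\ell_2}\left(\frac{N\bar\omega^2}{f\lambda\kappa}+\frac{|\tilde{\bw}|^2}{\ell_2\kappa^2}\right).
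\end{equation}

We now solve Eq.~(\ref{lyap}). Define
\begin{equation}
\cT(\bX)=\lambda\int_0^\infty e^{-\bB t}\,\bR\bX\bR\,e^{-\bB t}\,dt .
\end{equation}
In an orthonormal eigenbasis of $\bB$ with eigenvalues $b_\alpha$, its entries are $\lambda(\bR\bX\bR)_{\alpha\beta}/(b_\alpha+b_\beta)$. The map preserves positive semidefiniteness and satisfies $\bB\cT(\bX)+\cT(\bX)\bB=\lambda\bR\bX\bR$. Since $\bw=\bB\bm m$, Eq.~(\ref{lyap}) is equivalent to
\begin{equation}\label{fixed}
\bS=\bm m\bm m^T+\cT(\bS).
\end{equation}
Taking a trace, we also have $\kappa\tr[\bL\cT(\bX)]+\lambda\tr[\bR\cT(\bX)]=\tfrac12\lambda\tr(\bR\bX)$. For $\bX\ge0$, each application of $\cT$ therefore at least halves $\tr(\bR\bX)$. With Eq.~(\ref{proj}), this yields
\begin{equation}\label{halving}
\tr[\bP\cT^n(\bX)]\le2^{-n}\,\frac{\lambda\tr(\bR\bX)}{\kappa\ell_2},\qquad n\ge1 .
\end{equation}
Iterate Eq.~(\ref{fixed}) and apply this bound to the remainder $\cT^{k+1}(\bS)$, using $\lambda\tr(\bR\bS)\le2\bw\cdot\bm m$. We obtain
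\begin{equation}\label{series}
\boxed{\;\cD=\frac1{2M}\sum_{n=0}^\infty\tr\big[\bP\,\cT^n(\bm m\bm m^T)\big].\;}
\end{equation}
All the terms are nonnegative, and those with $n>k$ add up to at most $2^{-k}\Delta$.

Equation~(\ref{series}) is exact for the linearized dynamics on every connected network and at every rate. The term $n=0$ is the deficit produced by a static pinning force of strength $\lambda$. The other terms come from the randomness of the resets and can only increase the deficit.

\subsubsection{Fast resetting}

Let $\lambda\to\infty$ at fixed $\kappa$. The vector $\bm m$ stays bounded because $\bB$ increases with $\lambda$, and $\lambda\bR\bm m=\bw-\kappa\bL\bm m$ shows that $\bR\bm m=O(\lambda^{-1})$. The rows of $\bB\bm m=\bw$ in $\cM$ then give $\bm m_\cM=(\kappa\bL^{(g)})^{-1}\bw_\cM+O(\lambda^{-1})$. By Eq.~(\ref{halving}), the terms with $n\ge1$ add up to $O(\lambda^{-1})$. Hence $\cD=\cD_\infty+O(\lambda^{-1})$, and Eq.~(\ref{source}) is recovered.

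\subsubsection{Strong coupling}

Now let $\kappa\to\infty$ at fixed $\lambda$. By Eq.~(\ref{traces}), $\bS$ stays bounded and $\tr(\bL\bS)\to0$. Thus $\bS=s\one\one^T+o(1)$ for a bounded scalar $s$. Likewise $\bJ\bm m\to0$, and the identity $\lambda\one_\cR\cdot\bm m=N\bar\omega$ gives $\bm m\to(\bar\omega/\lambda f)\one$. Multiplying Eq.~(\ref{lyap}) on both sides by $\one$, and then instead by $\bJ$, we find
\begin{equation}
s\to s_0=\frac{2\bar\omega^2}{\lambda^2f^2(2-f)},\qquad
\kappa(\bL\bJ\bS\bJ+\bJ\bS\bJ\bL)\to\lambda s_0\,\bJ\one_\cR\one_\cR^T\bJ .
\end{equation}
The second relation is a Lyapunov equation on the vectors orthogonal to $\one$, where $\bL$ is positive definite. Solving it and using $\bP\bJ=\bP$ gives
\begin{equation}\label{linK}
\lim_{K\to\infty}K\cD=\frac{\bar\omega^2\,G}{\lambda f^2(1-f)(2-f)},\qquad
G=\int_0^\infty\big|\bP e^{-\bL t}\one_\cR\big|^2dt .
\end{equation}
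For $i\in\cM$ we have $(e^{-\bL t}\one_\cR)_i=q_it+O(t^2)$. Therefore $G>0$ whenever the $q_i$ are not all equal.

If in addition $\bar\omega\ne0$, the deficit decays as $K^{-1}$, in contrast with Eq.~(\ref{source}). The mechanism is simple. The network drifts away from the reset phase by an angle that does not shrink with $K$. Each reset then pulls the non-reset nodes unequally, and the distortion lasts for a time of order $1/K$.

\subsection{Accuracy of the linear theory}

We next compare $\cD$ with the deficit of the nonlinear model. Fix $0<\eta\le1$. Let $\zeta$ be the first time at which $\max_i|\theta_i|=\eta/2$, and let $p_T=\Pr(\zeta\le T)$. Until time $\zeta$, all phase differences are at most $\eta$.

\subsubsection{Confinement of the phases}

Choose any reference vector $\bm\phi$ with $\max_i|\phi_i|\le\eta/8$. Let $\bB_\phi$ be the matrix $\bB$ built with the edge weights $\cos(\phi_j-\phi_i)$, and define
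\begin{equation}
\rho=\max_i|\omega_i+\kappa g_i(\bm\phi)|,\qquad
\bm v=\bB_\phi^{-1}\one,\qquad \tau_\phi=\max_iv_i,\qquad h=\rho\,\tau_\phi .
\end{equation}
The entries of $\bm v$ are positive, and summing the rows of $\bB_\phi\bm v=\one$ gives $\lambda\one_\cR\cdot\bm v=N$. We assume $h\le\eta/4$.

Put $u_i=\theta_i-\phi_i-\eta/8$ and $w=\max(0,\max_iu_i)$. Initially $w=0$, and resets cannot increase $w$. At a node where $u_i$ is maximal, $\theta_j-\theta_i\le\phi_j-\phi_i$ for every $j$, so $\dot u_i\le\rho$. Thus $w$ grows at speed at most $\rho$. An exit through $+\eta/2$ requires $w(\zeta)\ge\eta/4$, and exits through $-\eta/2$ are treated by reversing all signs. If $\rho=0$, there is consequently no exit.

For $\rho>0$ we use an exponential change of variables of Cole--Hopf type. Set $s=1/(2h)$, so that $s\ge2>\tan\eta$. On $[-\eta,\eta]$, the derivative of $\ln\cos$ is bounded by $s$ in absolute value. If $\alpha$ and $\alpha+y$ lie in this interval, then $\cos(\alpha+y)\le e^{sy}\cos\alpha$ for $y\ge0$, and the reverse holds for $y\le0$. Integration gives, for both signs of $y$,
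\begin{equation}
\sin(\alpha+y)-\sin\alpha\le\frac{e^{sy}-1}{s}\cos\alpha .
\end{equation}

Apply this with $\alpha=\phi_j-\phi_i$ and $y=u_j-u_i$ to the variables $Y_i=e^{su_i}$. A reset leaves $Y_j\le1$ for $j\in\cR$. The generator $\mathcal G$ of the process therefore satisfies, componentwise,
\begin{equation}
\mathcal G\bm Y\le s\rho\,\bm Y-\bB_\phi\bm Y+\lambda\one_\cR .
\end{equation}
Since $s\rho v_i\le1/2$, we get $\mathcal G(\bm v\cdot\bm Y)\le N-\frac12\sum_iY_i$. Moreover $\bm v\cdot\bm Y(0)\le N\tau_\phi$. Dynkin's formula \cite{Davis} then gives
\begin{equation}\label{dynkin}
\Big\langle\int_0^{\min(T,\zeta)}\sum_iY_i\,dt\Big\rangle\le2N(\tau_\phi+T).
\end{equation}

Suppose that an exit through $+\eta/2$ occurs by time $T$. The speed limit on $w$ implies that $\zeta\ge\tau_\phi$ and that $w\ge\eta/4-h$ during $[\zeta-\tau_\phi,\zeta]$. The integral in Eq.~(\ref{dynkin}) is then at least $\tau_\phi e^{\eta/(8h)-1/2}$. Applying Markov's inequality to both kinds of exit, and using $4\sqrt e<7$, we conclude that
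\begin{equation}\label{exit}
\boxed{\;p_T\le7N\left(1+\frac T{\tau_\phi}\right)e^{-\eta/(8h)} .\;}
\end{equation}
The phases thus remain confined for a time exponentially large in $\eta/h$.

\subsubsection{Error in the order parameter}

For an observable $X$, define the average over confined trajectories
\begin{equation}
[X]_T=\Big\langle\mathbb 1_{\{\zeta>T\}}\,\frac1T\int_0^TX(t)\,dt\Big\rangle .
\end{equation}
For $X=1-r$, it differs from the unrestricted average by at most $p_T$. We assume $T\ge8\tau$ and introduce the seminorms
\begin{equation}
\|\bm y\|^2=\frac{[\bm y^T\bL\bm y]_T}{2M\ell_2},\qquad
\|\bm y\|_P^2=\frac{[\bm y^T\bP\bm y]_T}{2M}\le\|\bm y\|^2 .
\end{equation}
Drive $\bth$ and the stationary process $\bm x$ with the same resets. By Eq.~(\ref{traces}), $\|\bm x\|^2\le\Delta$. The comparison has three steps.

First, we bound $\bm z=\bth-\bm x$. Let $\nabla$ be the incidence matrix, so that $\bL=\nabla^T\nabla$. Between resets,
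\begin{equation}
\dot{\bm z}=-\kappa\bL\bm z+\kappa\nabla^T(\nabla\bth-\sin\nabla\bth),
\end{equation}
with the sine taken componentwise. Before $\zeta$ we have $|\nabla\bth-\sin\nabla\bth|\le\gamma|\nabla\bth|$, where $\gamma=\eta^2/6$. Hence
\begin{equation}
\frac{d}{dt}|\bm z|^2\le-\kappa|\nabla\bm z|^2+\kappa\gamma^2|\nabla\bth|^2 .
\end{equation}
A reset is an orthogonal projection and cannot increase $|\bm z|$. Integrating, averaging, and using $\langle|\bm z(0)|^2\rangle=\tr\bS\le2\tau\bw\cdot\bm m$, we find $\|\bm z\|^2\le2(\tau/T)\Delta+\gamma^2\|\bth\|^2$. Since $\|\bth\|\le\sqrt\Delta+\|\bm z\|$ and $\gamma\le1/6$,
\begin{equation}
\|\bm z\|\le\epsilon\sqrt\Delta,\qquad
\epsilon=\frac{\eta^2}5+\frac65\sqrt{\frac{2\tau}T}\le0.8 .
\end{equation}
Consequently,
\begin{equation}\label{step1}
\big|\,\|\bth\|_P^2-\|\bm x\|_P^2\big|\le2.8\,\epsilon\Delta,\qquad \|\bth\|_P^2\le3.24\,\Delta .
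\end{equation}

Second, we relate $1-r$ to the quadratic form. We have $1-r=\min_\chi M^{-1}\sum_{j\in\cM}[1-\cos(\theta_j-\chi)]$, and before $\zeta$ a minimizer lies in $[-\eta/2,\eta/2]$. For $|y|\le\eta$, the function $1-\cos y$ lies between $(1-\eta^2/12)y^2/2$ and $y^2/2$. Therefore
\begin{equation}\label{step2}
0\le\|\bth\|_P^2-[1-r]_T\le\frac{\eta^2}{12}\|\bth\|_P^2\le0.27\,\eta^2\Delta .
\end{equation}

Third, we bound the contribution to $\cD$ of the event $\zeta\le T$. Every trajectory of the linear process satisfies
\begin{equation}
\kappa\int_0^T\bm x^T\bL\bm x\,dt\le\tfrac12|\bm x(0)|^2+\int_0^T\bw\cdot\bm x\,dt .
\end{equation}
The Cauchy--Schwarz inequality gives $(\bw\cdot\bm x)^2\le(\bw\cdot\bm m)\,\bm x^T\bB\bm x$, so $\langle(\bw\cdot\bm x)^2\rangle\le2(\bw\cdot\bm m)^2$. Multiply the pathwise inequality by the indicator of $\zeta\le T$, average, and apply Cauchy--Schwarz again. The result is
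\begin{equation}\label{step3}
0\le\cD-\|\bm x\|_P^2\le\Big(\frac\tau T+\sqrt{2p_T}\Big)\Delta .
\end{equation}

Adding Eqs.~(\ref{step1})--(\ref{step3}), we obtain, for $0<\eta\le1$ and $T\ge8\tau$,
\begin{equation}\label{error}
\boxed{\;\big|[1-r]_T-\cD\big|\le\Big(\eta^2+6\sqrt{\tau/T}+\sqrt{2p_T}\Big)\Delta .\;}
\end{equation}
The numerical constants are the same for all networks, couplings, and rates.

\subsubsection{Range of validity}

The choice $\bm\phi=0$ gives $h=\tau\max_i|\omega_i|$, and does not require the network to lock without resetting.

For a fixed network and fixed frequencies, a better choice at large $\kappa$ is the locked state of Eq.~(\ref{model}), defined by $\kappa\bm g(\bm\phi)=\bar\omega\one-\bw$. The Jacobian of $\bm g$ at the origin is $-\bL$, so the inverse function theorem provides such a state with $\bm\phi=O(\kappa^{-1})$. Then $\rho=|\bar\omega|$.

To estimate $\tau_\phi$, note that $\lambda\one_\cR\cdot\bm v=N$ gives $\min_iv_i\le1/(\lambda f)$. It also shows that $\one-\lambda\bR\bm v$ has norm at most $2N$. This vector is $\kappa$ times the weighted Laplacian applied to $\bm v$, so $\bJ\bm v=O(\kappa^{-1})$. Hence
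\begin{equation}
\tau_\phi\le\frac1{\lambda f}+O(\kappa^{-1}),\qquad h=O(\delta),\qquad
\delta=\frac1\kappa+\frac{|\bar\omega|}\lambda ,
\end{equation}
with constants independent of $\lambda$ and $\kappa$. In addition, $\bB_\phi\le\bB$ implies $\tau_\phi\ge\tau/\sqrt N$.

Take $T=\tau\delta^{-4}$ and $\eta=C\delta\ln(1/\delta)$ with $C$ large. For small $\delta$, Eq.~(\ref{exit}) gives $p_T\le\delta^4$, and Eq.~(\ref{error}) becomes
\begin{equation}
[1-r]_T=\cD+O\big(\Delta\,\delta^2\ln^2\delta\big).
\end{equation}
This holds uniformly in the ratio $\lambda/K$, so it covers the whole crossover from Eq.~(\ref{source}) to Eq.~(\ref{linK}).

If $\bar\omega=0$, the phases never exit. We may then take $\eta=O(\kappa^{-1})$ and $T\to\infty$. By Eq.~(\ref{Delta}), the long-time mean deficit equals $\cD+O(K^{-4})$, uniformly in $\lambda$.

\subsection{Nonlinear theory in the strong-coupling limit}

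It remains to treat $\bar\omega\ne0$ when $\lambda$ is not large compared with $|\bar\omega|$. The phases then travel around the circle, and linearization fails however large $K$ is. In this subsection the network, $\bw$, and $\lambda$ are fixed, and $\bar\omega\ne0$.

\subsubsection{Relaxation after a reset}

Suppose that all the phases equal $\psi\in(-\pi,\pi)$ just before a reset. On the fast time scale $s=\kappa t$, the limiting relaxation is
\begin{equation}
\frac{d\bm\vartheta}{ds}=\bm g(\bm\vartheta),\qquad \bm\vartheta(0)=\psi\one_\cM .
\end{equation}
The phases lie in an arc shorter than $\pi$, so the largest cannot increase and the smallest cannot decrease \cite{Dorfler}. It follows that $-\bm\vartheta\cdot\bm g(\bm\vartheta)\ge(\sin\psi/\psi)\,\ell_2|\bJ\bm\vartheta|^2$, and $\bJ\bm\vartheta$ decays exponentially. The mean phase is conserved, and therefore
\begin{equation}\label{contract}
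\bm\vartheta(s)\to(1-f)\psi\,\one
\end{equation}
on every connected network. We denote the deficit accumulated during this relaxation by
\begin{equation}
F(\psi)=\int_0^\infty\big[1-r(\bm\vartheta(s))\big]\,ds .
\end{equation}

To control $F$ near $\pm\pi$, put $\beta_i=\vartheta_i-\psi/2\in(-\pi/2,\pi/2)$ and $Z_i=e^{\mathrm i\vartheta_i}$. Using $2\cos\beta_i\cos\beta_j\le1+\cos(\beta_i-\beta_j)$, and summing over edges $\{i,j\}$,
\begin{equation}
\frac d{ds}\sum_i\ln\cos\beta_i
=\sum_{\{i,j\}}\frac{\sin^2(\beta_i-\beta_j)}{\cos\beta_i\cos\beta_j}
\ge\sum_{\{i,j\}}2[1-\cos(\beta_i-\beta_j)]=\bm Z^\dagger\bL\bm Z .
\end{equation}
On the other hand, $1-r\le1-r^2=\bm Z^\dagger\bP\bm Z/M\le\bm Z^\dagger\bL\bm Z/(M\ell_2)$. Integration gives
\begin{equation}\label{Fbound}
F(\psi)\le-\frac N{M\ell_2}\ln\cos\frac\psi2 ,
\end{equation}
so $F$ is integrable. The initial velocity of $i\in\cM$ is $-q_i\sin\psi$. Hence $F(\psi)>0$ for $0<|\psi|<\pi$ whenever the $q_i$ are not all equal.

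We now return to finite $\kappa$. Consider a reset-free interval of fixed length $t>0$, and suppose that its initial state tends to $\psi\one_\cM$ as $\kappa\to\infty$. In fast time, $d\bth/ds=\bw/\kappa+\bm g(\bth)$, so $\bth\to\bm\vartheta$ uniformly on each bounded interval $[0,s_0]$. Choose $s_0$ so large that $|\bJ\bm\vartheta(s_0)|<1$.

In the region $|\bJ\bth|\le1$, all phase differences are below $\pi/2$. There $d|\bJ\bth|/ds\le|\bw|/\kappa-c|\bJ\bth|$ with $c=2\ell_2/\pi$. For large $\kappa$ the region is invariant, and
\begin{equation}\label{tail}
|\bJ\bth(s)|\le|\bJ\bth(s_0)|\,e^{-c(s-s_0)}+\frac{|\bw|}{c\kappa}.
\end{equation}
Since $1-r\le|\bJ\bth|^2/(2M)$,
\begin{equation}
\int_{s_0}^{\kappa t}(1-r)\,ds\le\frac{|\bJ\bth(s_0)|^2}{2cM}+\frac{t|\bw|^2}{c^2M\kappa}.
\end{equation}
Letting $\kappa\to\infty$ and then $s_0\to\infty$, and recalling that the mean phase advances at the rate $\bar\omega$, we obtain
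\begin{equation}\label{interval}
\bth(t)\to[(1-f)\psi+\bar\omega t]\,\one,\qquad
\kappa\int_0^t(1-r)\,dt'\to F(\psi).
\end{equation}

\subsubsection{Reduction to a single rotor}

Define a real process $\Psi(t)$ that starts at zero, drifts with velocity $\bar\omega$, and jumps by $-f\psi_n$ at time $t_n$. Here $\psi_n\in(-\pi,\pi]$ is the value of $\Psi(t_n^-)$ modulo $2\pi$. Thus
\begin{equation}\label{chain}
\psi_{n+1}=(1-f)\psi_n+\bar\omega(t_{n+1}-t_n)\pmod{2\pi}.
\end{equation}
Almost surely no $\psi_n$ equals $\pi$, and a bounded time interval contains finitely many resets. We can therefore apply Eq.~(\ref{interval}) to successive intervals, starting with $\psi=0$ and $F(0)=0$. For almost every reset sequence, and each $T$ that is not a reset time,
\begin{equation}
\theta_i(T)\to\Psi(T)\quad(i\in\cM),\qquad
\kappa\int_0^T(1-r)\,dt\to\sum_{t_n<T}F(\psi_n)
\end{equation}
as $K\to\infty$. The non-reset phases are followed continuously here, so that $\theta_i(T)$ counts complete turns.

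The transition density of the chain (\ref{chain}) is a wrapped exponential, bounded above and below by positive constants. By Doeblin's theorem \cite{Meyn}, the chain has a unique invariant density, which obeys the same bounds, and the strong law of large numbers holds for integrable functions. Write $\langle\cdot\rangle_*$ for the average over this density. Then, almost surely,
\begin{equation}\label{Gamma}
\boxed{\;\lim_{T\to\infty}\lim_{K\to\infty}\frac KT\int_0^T(1-r)\,dt=\Gamma\equiv N\lambda\langle F(\psi)\rangle_* .\;}
\end{equation}
The coefficient $\Gamma$ is finite by Eq.~(\ref{Fbound}), and it is positive whenever the $q_i$ are not all equal.

The $K^{-1}$ law is therefore a property of the nonlinear model at every finite rate. Without resetting, Eq.~(\ref{tail}) gives $1-r=O(K^{-2})$, which is also the order of Eq.~(\ref{source}). When $\Gamma>0$, any fixed positive rate is thus worse at sufficiently strong coupling than no resetting at all.

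\subsubsection{Collective rotation}

The same law of large numbers gives the mean angular velocity of each non-reset node,
\begin{equation}
\Omega\equiv\lim_{T\to\infty}\lim_{K\to\infty}\frac{\theta_i(T)}T=\bar\omega-\lambda f\langle\psi\rangle_* .
\end{equation}
We evaluate it from the moments $\mu_k=\langle\psi^k\rangle_*$. Moment equations of this kind are familiar on the half-line \cite{Dumas,Lopker}. On the circle they contain an unknown flux, which has to be determined.

By reflection, we may assume $\bar\omega>0$. Put $a=\lambda/\bar\omega$. In one step of the chain, the point $y(u)=(1-f)\psi+u$, reduced to $(-\pi,\pi]$, moves until $u$ reaches an independent exponential variable $\xi$ of mean $1/a$. It ends at $\psi'=y(\xi)$, after $n$ jumps from $\pi$ to $-\pi$. Hence
\begin{equation}
\psi'^k-(1-f)^k\psi^k=k\int_0^\xi y(u)^{k-1}du-n\,[\pi^k-(-\pi)^k].
\end{equation}
Because $\Pr(\xi>u)=e^{-au}$ is $1/a$ times the density of $\xi$, the stationary average of the integral is $\mu_{k-1}/a$. With $\bar n$ the mean of $n$,
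\begin{equation}\label{moments}
[1-(1-f)^k]\,\mu_k=\frac ka\,\mu_{k-1}-\bar n\,[\pi^k-(-\pi)^k].
\end{equation}
The case $k=1$ gives $\Omega=2\pi\lambda\bar n$.

Introduce
\begin{equation}
\Pi_k=\prod_{l=1}^k\big[1-(1-f)^l\big],\qquad \Pi_0=1,\qquad c_k=\frac{a^k\Pi_k\mu_k}{k!}.
\end{equation}
Equation~(\ref{moments}) states that $c_{k-1}-c_k$ equals $2\bar n\,\Pi_{k-1}(\pi a)^k/k!$ for odd $k$ and vanishes for even $k$. Since $|c_k|\le(\pi a)^k/k!\to0$, summation gives
\begin{equation}
c_k=2\bar n\sum_{l>k,\ l\ \mathrm{odd}}\Pi_{l-1}\frac{(\pi a)^l}{l!}.
\end{equation}
The condition $c_0=1$ now fixes $\bar n$. All the moments are then known, and they determine the invariant density in Eq.~(\ref{Gamma}). For the angular velocity we obtain, for either sign of $\bar\omega$,
\begin{equation}\label{Omega}
\boxed{\;\Omega=\bar\omega\left[\sum_{l=0}^\infty\frac{\Pi_{2l}}{(2l+1)!}\Big(\frac{\pi\lambda}{\bar\omega}\Big)^{2l}\right]^{-1}.\;}
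\end{equation}

Equation~(\ref{Omega}) is the same for every connected network and every placement of the reset nodes. It shows that $|\Omega|$ decreases strictly with $\lambda$ and with $f$, but never reaches zero. For slow resetting,
\begin{equation}
\frac{\Omega}{\bar\omega}=1-\frac{f^2(2-f)}6\Big(\frac{\pi\lambda}{\bar\omega}\Big)^2+O(\lambda^4).
\end{equation}
Since $\Pi_k$ decreases to a limit $\Pi_\infty>0$, comparison with the series of $\sinh$ gives, for fast resetting,
\begin{equation}
|\Omega|\sim\frac{2\pi\lambda}{\Pi_\infty}\,e^{-\pi\lambda/|\bar\omega|}.
\end{equation}
At strong coupling, the phase locking found at infinite rate \cite{Source,Majumder2024} is thus replaced by an exponentially slow rotation.

\subsubsection{A lower bound at infinite time}

In Eq.~(\ref{Gamma}) the coupling is sent to infinity first. We now show that, on a broad class of networks, the $K^{-2}$ law also fails when the time is sent to infinity first.

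Let $d_j^\cM$ and $d_j^\cR$ be the numbers of neighbors of $j$ in $\cM$ and in $\cR$, and let $\bar q$ be the mean of the $q_i$. Assume that the $q_i$ are not all equal and that
\begin{equation}\label{degree}
d_j^\cM-d_j^\cR>\bar q\qquad\text{for all }j\in\cR .
\end{equation}
Summing over $j$ and using $\sum_{j\in\cR}d_j^\cM=M\bar q$ shows that $f<1/2$. Both assumptions hold for a single reset node that is not adjacent to all the others. By concentration of the degrees, they also hold with high probability for large Erd\H{o}s--R\'enyi networks with fixed link probability in $(0,1)$ and a reset set chosen at random with fixed $f<1/3$.

Call $\cM$ coherent if all its angular distances are smaller than a small constant $\varepsilon$, and put $T_0=2\pi/|\bar\omega|$. We claim that, from any state and for all large $K$, coherence fails at some time in $[0,T_0+1]$ with probability at least $p_0>0$, where $p_0$ does not depend on $K$ or on the state.

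If the reset-free trajectory loses coherence by time $T_0$, the probability is at least $e^{-\lambda T_0}$. Otherwise, follow that trajectory with continuous real phases, chosen so that those in $\cM$ lie within $\varepsilon$ of their mean $\chi$. The couplings inside $\cM$ cancel in $\dot\chi$, so $|\dot\chi|\le\kappa\bar q+O(1)$. When $j\in\cR$ and $\theta_j-\chi=\pm\pi/2$ modulo $2\pi$,
\begin{equation}
\pm\frac d{dt}(\theta_j-\chi)\le-\kappa\big(d_j^\cM\cos\varepsilon-d_j^\cR-\bar q\big)+O(1)<0
\end{equation}
for small $\varepsilon$ and large $\kappa$. The intervals $[-\pi/2,\pi/2]+2\pi k$ therefore trap $\theta_j-\chi$, whose range has length at most $2\pi$.

The sum of all the phases is $N\chi+\sum_{j\in\cR}(\theta_j-\chi)$, and it grows at the rate $N\bar\omega$. Thus $\chi-\bar\omega t$ stays in an interval of length $2\pi f<\pi$. It follows that $\sin\chi\ge\sigma_0\equiv\sin[\pi(1-2f)/4]$ on a subset of $[0,T_0]$ of measure at least $\pi(1-2f)/(2|\bar\omega|)$.

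With probability bounded away from zero, the first reset falls in this subset and no other reset follows within unit time. Just after it,
\begin{equation}
\dot\theta_i=-\kappa q_i\sin\chi+O(\kappa\varepsilon)+O(1),\qquad i\in\cM .
\end{equation}
Two nodes with different $q_i$ then have a relative speed of at least $\kappa\sigma_0/2$, while all accelerations are $O(\kappa^2)$. Within a time of order $1/\kappa$, their phase difference changes by an amount $c'\in(0,1)$ that does not depend on $\varepsilon$ or $\kappa$. Choosing $\varepsilon<c'/2$ proves the claim.

The non-reset phases move continuously with speeds $O(\kappa)$. Once coherence fails, some pair therefore stays at least $\varepsilon/2$ apart for a time of order $1/\kappa$. During that time, $1-r\ge(1-r^2)/2\ge[1-\cos(\varepsilon/2)]/M^2$. Divide time into windows of length $T_0+2$. By the Markov property and the strong law for bounded martingale differences, such an episode occurs in an asymptotic fraction at least $p_0$ of the windows. Hence there are constants $c_0,K_0>0$ such that, for all $K\ge K_0$ and every initial state,
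\begin{equation}\label{lower}
\boxed{\;\liminf_{T\to\infty}\frac1T\int_0^T(1-r)\,dt\ge\frac{c_0}K\quad\text{almost surely}.\;}
\end{equation}

\section{Illustrative results}

\subsection{Complete graph}

For the complete graph, $\bP\bL=N\bP$ and $\bP\bR=0$. The vector $\bP\bm x$ does not jump, and it obeys $d(\bP\bm x)/dt=\bP\bw-K\bP\bm x$. Therefore
\begin{equation}
\cD=\frac{\bw^T\bP\bw}{2MK^2}
\end{equation}
at every rate. By symmetry, $F\equiv0$ and $\Gamma=0$. The $K^{-1}$ term is thus an effect of network structure that is absent under global coupling, although Eq.~(\ref{Omega}) still applies.

\subsection{Effects of reset node selection}

The simulations of Ref.~\cite{Source} favor resetting nodes of low degree. A star with $N\ge3$ nodes and one reset node shows that this preference can depend on the rate. Let the frequencies be independent Gaussian variables with mean zero and variance $\sigma^2$, so that $\bar\omega\ne0$ almost surely.

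At $\lambda=\infty$, the linearized phase of each non-reset leaf exceeds that of the hub by $\omega_i/\kappa$. Averaging Eq.~(\ref{source}) over the frequencies, with $M=N-1$, gives
\begin{equation}
\overline{\cD_\infty^{\,\mathrm{hub}}}=\frac{(M-1)\sigma^2}{2M\kappa^2},\qquad
\overline{\cD_\infty^{\,\mathrm{leaf}}}=\frac{M-1}M\;\overline{\cD_\infty^{\,\mathrm{hub}}}.
\end{equation}
Resetting a leaf is the better choice.

At finite rate, resetting the hub still gives $\cD=\cD_\infty^{\,\mathrm{hub}}$, because differences between leaves do not involve the hub in the linearized dynamics. If a leaf is reset, the hub entry of $e^{-\bL t}\one_\cR$ exceeds that of each non-reset leaf by $(e^{-t}-e^{-Nt})/(N-1)$. Equation~(\ref{linK}) then applies with
\begin{equation}
G=\frac{N-2}{2N(N^2-1)}>0 .
\end{equation}
At strong coupling the hub is now better, by a factor that grows in proportion to $K$. The reversal persists in the nonlinear limit (\ref{Gamma}), since $\Gamma=0$ for the hub by symmetry and $\Gamma>0$ for a leaf.

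These conclusions are compatible with the gain in synchrony reported in Ref.~\cite{Source} for zero-mean frequency distributions. In that case the factor $\bar\omega^2$ in Eq.~(\ref{linK}) has the small average $\sigma^2/N$, which delays the $K^{-1}$ regime to larger couplings. No such suppression occurs when the distribution has a nonzero mean.

\section*{Conclusions}

We have extended the grounded-Laplacian theory of subsystem resetting to every finite rate. The linearized deficit is an explicit positive series, and its error in the nonlinear model is small at strong coupling whenever $\lambda\gg|\bar\omega|$. For $\bar\omega\neq0$ and any fixed rate, a strongly coupled network behaves as one partially reset rotor. Its rotation velocity is given exactly by Eq.~(\ref{Omega}). Its deficit is of order $K^{-1}$ when the numbers of reset neighbors are unequal, so the $K^{-2}$ prediction of the pinned limit does not survive a finite rate.

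The results concern strong synchronization and do not describe its onset. For $\bar\omega\ne0$, the error bound (\ref{error}) is informative over long but finite times, and the values of $\Gamma$ and $\Omega$ are established with $K\to\infty$ taken first. In the opposite order of limits we have proved only the lower bound (\ref{lower}). On networks with stable twisted states \cite{Wiley}, a rare phase slip might trap the system away from synchrony. Identifying the networks on which the two limits can be exchanged remains open.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Rodrigues} F. A. Rodrigues, T. K. DM. Peron, P. Ji, and J. Kurths, Phys. Rep. \textbf{610}, 1 (2016).
\bibitem{Dorfler} F. D\"orfler and F. Bullo, Automatica \textbf{50}, 1539 (2014).
\bibitem{Skardal} P. S. Skardal, D. Taylor, and J. Sun, Phys. Rev. Lett. \textbf{113}, 144101 (2014).
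\bibitem{Jafarpour} S. Jafarpour, E. Y. Huang, and F. Bullo, Synchronization of Kuramoto oscillators: Inverse Taylor expansions, arXiv:1809.08720.
\bibitem{Bacic} I. Ba\v{c}i\'c, C. Hartmann, P. C. B\"ottcher, D. Gross, A. Benigni, and D. Witthaut, Linear approximations provide rigorous conditions for phase locking in oscillator networks and power grids, arXiv:2610.24595.
\bibitem{Evans} M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. \textbf{106}, 160601 (2011).
\bibitem{EvansReview} M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A \textbf{53}, 193001 (2020).
\bibitem{RiascosWalk} A. P. Riascos, D. Boyer, P. Herringer, and J. L. Mateos, Phys. Rev. E \textbf{101}, 062147 (2020).
\bibitem{Jolakoski} P. Jolakoski, Ridge regression from Poisson resetting: A renewal perspective on spectral regularization, arXiv:2605.30059.
\bibitem{TalFriedman} O. Tal-Friedman, Y. Roichman, and S. Reuveni, Phys. Rev. E \textbf{106}, 054116 (2022).
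\bibitem{Dumas} V. Dumas, F. Guillemin, and P. Robert, Adv. Appl. Probab. \textbf{34}, 85 (2002).
\bibitem{Lopker} A. H. L\"opker and J. S. H. van Leeuwaarden, J. Appl. Probab. \textbf{45}, 163 (2008).
\bibitem{Sarkar} M. Sarkar and S. Gupta, Chaos \textbf{32}, 073109 (2022).
\bibitem{Majumder2024} R. Majumder, R. Chattopadhyay, and S. Gupta, Kuramoto model subject to subsystem resetting: How resetting a part of the system may synchronize the whole of it, arXiv:2402.14921.
\bibitem{Acharya} A. Acharya, R. Majumder, and S. Gupta, Manipulating phases in many-body interacting systems with subsystem resetting, arXiv:2504.05260.
\bibitem{Majumder2026} R. Majumder, A. Acharya, and S. Gupta, Analytical approach to subsystem resetting in generalized Kuramoto models, arXiv:2604.04769.
\bibitem{Zhao} N. Zhao, C. R. Laing, J. Song, and S. Liu, Subsystem resetting of a heterogeneous network of theta neurons, arXiv:2412.03909.
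\bibitem{Source} K. Paramero-Arias and A. P. Riascos, Synchronization induced by stochastic subsystem resetting in complex networks, arXiv:2610.21842.
\bibitem{Pirani} M. Pirani and S. Sundaram, IEEE Trans. Autom. Control \textbf{61}, 509 (2016).
\bibitem{Costa} O. L. V. Costa, M. D. Fragoso, and M. G. Todorov, \emph{Continuous-Time Markov Jump Linear Systems} (Springer, Berlin, 2013).
\bibitem{Davis} M. H. A. Davis, \emph{Markov Models and Optimization} (Chapman and Hall, London, 1993).
\bibitem{Meyn} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed. (Cambridge University Press, Cambridge, 2009), Chaps. 16 and 17.
\bibitem{Wiley} D. A. Wiley, S. H. Strogatz, and M. Girvan, Chaos \textbf{16}, 015103 (2006).
\end{thebibliography}

\end{document}
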